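\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sG}{\mathsf G}
\newcommand{\fp}{\mathfrak p}
\newcommand{\hO}{\widehat O}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\isom}{\overset{\sim}{\longrightarrow}}
\newcommand{\sm}{\mathrm{sm}}
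\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\FIsoc}{F\text{-}\mathrm{Isoc}}
\newcommand{\Ccov}{\mathcal C_{\mathrm{cov}}}
\newcommand{\Cpar}{\mathcal C_{\mathrm{par}}}

\begin{document}
\title{Parabolic log convergent $F$-isocrystals of arbitrary slopes
and tame coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shiho identified the $p$-adic representations of the tame fundamental group
of a smooth pair $(\ol X,Z)$ with the unit-root objects of three categories:
equivariant convergent $F$-isocrystals on tame coverings, convergent
$F$-isocrystals on stacks of roots, and semisimply adjusted parabolic log
convergent $F$-isocrystals. He asked whether these categories agree without
the unit-root condition, and proved that they do for curves. In every
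dimension, we extend the equivalence to all objects with constant Newton
polygon, and to all objects when $\ol X$ is affine. We then show that the
general answer is negative in every characteristic, already for quasi-affine
$\ol X$. In particular, we construct a parabolic $F$-isocrystal with
non-integral exponents along $Z$ on a pair for which every finite \'etale
covering of $\ol X\setminus Z$ is unramified along $Z$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Unitary representations of the fundamental group of an open complex curve can
be described by equivariant bundles on ramified coverings (Seshadri \cite{Ses})
or by parabolic bundles (Mehta--Seshadri \cite{MS}). For flat bundles with
finite local monodromy, the passage from the second description to the first
needs neither unitarity nor dimension one. The monodromy group is a finitely
generated linear group, so by Selberg's lemma it has a torsion-free subgroup
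of finite index, and the corresponding covering kills the local monodromy.

In characteristic $p$, let $X\subseteq\ol X$ be connected smooth varieties
over a perfect field such that $Z=\ol X\setminus X$ is a simple normal
crossing divisor. Let $\cG_X^t$ be the category of connected finite \'etale
Galois coverings $Y\to X$ which are tame along $Z$. Write $G_Y$ for the Galois
group and $\ol Y^{\sm}$ for the smooth locus of the normalization $\ol Y$ of
$\ol X$ in $Y$. Shiho \cite{Sh} introduced the category
$\Cpar=\mathrm{Par}\text{-}\FIsoc^{\log}(\ol X,Z)_{\mathbf 0\text{-ss}}$
of semisimply adjusted parabolic log convergent $F$-isocrystals and
constructed a functor
\begin{equation}\label{Phi}
\Phi:\ \Ccov:=\varinjlim_{Y\in\cG_X^t}\FIsoc([\ol Y^{\sm}/G_Y])\lra
\varinjlim_{(n,p)=1}\FIsoc((\ol X,Z)^{1/n})\isom\Cpar ,
\end{equation}
where $(\ol X,Z)^{1/n}$ is the stack of $n$-th roots. His main theorem, which
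builds on Crew \cite{Cr}, concerns the unit-root objects:
\begin{equation}\label{unit}
\mathrm{Rep}_{K^\sigma}(\pi_1^t(X))\isom\Ccov^{\circ}\isom\Cpar^{\circ}.
\end{equation}
He asked whether $\Phi$ itself is an equivalence \cite[Question 2.27]{Sh}, and
proved this when $\dim X=1$ \cite[Theorem 2.28]{Sh}.

The closest result in higher dimension that we know of is due to
Abe--Esnault \cite[Remark 4.4]{AE}; see also \cite[Remark 7.9]{KeN}. Over a
finite field, they use $\ell$-adic companions to make the local monodromy of
an overconvergent $F$-isocrystal unipotent on a finite \'etale covering. This
needs overconvergence along the whole boundary of a compactification, which
objects of $\Cpar$ need not have. Kedlaya's semistable reduction theorem
\cite[Theorem 2.4.4]{Ke4} does apply to partially overconvergent
$F$-isocrystals, but it produces an alteration. Whether that alteration can be
chosen finite \'etale over $X$ is left open in \cite[Appendix A.1]{Ke3}.

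We first extend the second equivalence in \eqref{unit} to other slopes
(Theorem \ref{positive}). Let a superscript $P$ denote the objects whose
Newton polygon is everywhere equal to a given polygon $P$. In every dimension,
\begin{align}
\Ccov^{P}&\isom\Cpar^{P}&&\text{for every $\ol X$ and every $P$},\label{pos1}\\
\Ccov&\isom\Cpar&&\text{if $\ol X$ is affine, or just a $K(\pi,1)$}.\label{pos2}
\end{align}
These follow quickly from a description of the essential image of $\Phi$,
together with \eqref{unit} and theorems of Katz and Achinger.

Our main result is that the hypotheses in \eqref{pos1} and \eqref{pos2} cannot
both be dropped. For every $p$ and every perfect base field, we construct a
smooth quasi-projective $\ol X$, a smooth irreducible divisor $Z$ and an object
$\cE\in\Cpar$ such that
\begin{equation}\label{neg}
\pi_1(X)\isom\pi_1(\ol X),\qquad
\cE\text{ has a non-integral exponent along }Z
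\end{equation}
(Theorem \ref{main}). Thus $\Phi$ is not essentially surjective, and Shiho's
question has a negative answer. A variant shows that \eqref{pos2} fails for
quasi-affine $\ol X$. It also follows that semistable reduction of partially
overconvergent $F$-isocrystals cannot always be achieved by an alteration which
is finite \'etale over $X$ (Corollary \ref{ss}). Our examples are not proper
and have large dimension. We make no claim about proper $\ol X$ beyond
\eqref{pos1} and \eqref{pos2}, and we do not determine the least dimension in
which $\Phi$ fails to be an equivalence.

The object $\cE$ comes from the formal group of the semi-abelian scheme on a
partial toroidal compactification $\cX$ of a unitary Shimura variety. The
boundary of $\cX$ receives a tree of projective lines, acted on by an arithmetic
subgroup $\Gamma$ of the norm one group $\sG$ of a quaternion algebra. Hence a
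finite \'etale covering of $\cX$ yields a finite $\Gamma$-set. Moving the tree
from one cusp to another through the interior of $\cX$ shows that this set is
invariant under the prime-to-$p$ Hecke correspondences. As $\sG$ has no
non-trivial finite quotient, $\Gamma$ must then act through an abelian group.
But $\Gamma$ contains a commutator of finite order which acts non-trivially on
the formal group.

Several ingredients have precedents. The tree is made of pencils like those of
Moret-Bailly \cite{MB} and lies in a Rapoport--Zink space \cite{RZ}.
Non-compact $p$-adic monodromy on Newton strata is pointed out in \cite{CS}.
Hecke symmetry is used to control monodromy by Chai \cite{Ch}. The first half
of the proof of Theorem \ref{abelian} follows the standard argument for the
centrality of a finite congruence kernel (cf.\ \cite[\S9.5]{PR}).

Section 1 proves \eqref{pos1} and \eqref{pos2}. Section 2 constructs $\cX$ and
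the tree, and Section 3 studies the finite \'etale coverings of $\cX$.
Section 4 passes from $\cX$ to a stack of roots and proves \eqref{neg}.

\section*{Convention}

As in \cite{Sh}, $q$ is a power of $p$, $K$ is a complete discretely valued
field of characteristic $0$ with perfect residue field $k\supseteq\mathbb F_q$,
and $\sigma$ is a lift to $K$ of the $q$-th power map. Varieties are reduced,
separated and of finite type over $k$; they need not be geometrically
connected. In Sections 2 and 3, $k$ is algebraically closed. For a semi-abelian
variety $A$, we write $T^pA$ for its Tate module over
$\widehat\Z^p=\prod_{\ell\ne p}\Z_\ell$ and put $V^pA=T^pA\otimes\Q$.

\section{Tame coverings and parabolic $F$-isocrystals}

This section determines the essential image of $\Phi$ and deduces the two
positive results. Let $Z_1,\dots,Z_r$ be the irreducible components of $Z$.

\subsection{Review}

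We use the following results.
\begin{enumerate}
\item[(S1)] Restriction identifies $\Cpar$ with the full subcategory of
$\FIsoc^\dagger(X,\ol X)$ defined by this condition: the $\nabla$-module on a
thin annulus at the generic point of each $Z_i$ is a direct sum of modules
$M_\xi=(\cO,d+\xi\,dt/t)$ with $\xi\in\Z_{(p)}$
\cite[proof of Corollary 3.7]{Sh}. We call the classes
$\xi\in\Z_{(p)}/\Z$ the exponents along $Z_i$.
\item[(S2)] The functor $\FIsoc(\ol X)\to\Cpar$ is fully faithful. Its
essential image consists of the objects with integral exponents
\cite[Theorem 1.17]{Sh}.
\item[(S3)] Pull-back identifies $\FIsoc^\dagger(X,\ol X)$ with the category of
$G_Y$-equivariant objects of $\FIsoc^\dagger(Y,\ol Y^{\sm})$. In these terms,
$\Phi$ is restriction from $\ol Y^{\sm}$ to $(Y,\ol Y^{\sm})$
\cite[proof of Theorem 2.17, Proposition 2.23]{Sh}.
\item[(S4)] These categories do not change if a closed subset of codimension
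at least $2$ is removed from $\ol X$ \cite[Theorem 3.1]{ShP}.
\end{enumerate}

For $\cE\in\Cpar$, let $d_i(\cE)$ be the order of the group generated by the
exponents along $Z_i$. If $\cE$ is given on $(\ol X,Z)^{1/n}$, the stabilizer
$\mu_n$ of a general point of $Z_i$ acts on the fiber of $\cE$ through a group
of order exactly $d_i(\cE)$. Indeed, on a chart $t=s^n$ the isocrystal is
constant on the disc $|s|<1$, and its horizontal sections are identified with
the fiber at $s=0$. A horizontal section on which $\mu_n$ acts by a character
of order $d$ gives a summand $M_\xi$ with $\xi$ of order $d$.

The Newton polygon of $\cE$ at a point of $\ol X$ means that of the
corresponding $F$-isocrystal on $(\ol X,Z)^{1/n}$.

\subsection{Equivalences beyond slope zero}

\begin{proposition}\label{image}
The functor $\Phi$ is fully faithful. Let $Y\in\cG^t_X$ have ramification index
$e_i$ along $Z_i$. Then $\cE\in\Cpar$ comes from $[\ol Y^{\sm}/G_Y]$ if and only
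if $d_i(\cE)$ divides $e_i$ for all $i$.
\end{proposition}

\begin{proof}
By (S4) we may assume that $Z$ is smooth. By Abhyankar's lemma, $\ol Y$ is then
smooth, and $\ol Y\to\ol X$ has the form $t=s^{e_i}$ \'etale locally along
$Z_i$. The pull-back of $M_\xi$ under this map is $M_{e_i\xi}$. Both assertions
now follow from (S3) and from (S2) for $(Y,\ol Y)$. The action of $G_Y$ extends
to $\ol Y$ by the full faithfulness in (S2).
\end{proof}

A connected scheme is a $K(\pi,1)$ if its \'etale cohomology with finite locally
constant coefficients agrees with the cohomology of its fundamental group.
Achinger \cite{Ac} proved that every connected affine $\mathbb F_p$-scheme is a
$K(\pi,1)$.

\begin{theorem}\label{positive}
\begin{enumerate}
\item For every polygon $P$, the functor $\Phi$ induces an equivalence
$\Ccov^P\isom\Cpar^P$.
\item If $\ol X$ is a $K(\pi,1)$, in particular if it is affine, then $\Phi$ is
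an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A Newton polygon which is constant outside codimension $2$ is constant
\cite{dJO}, so $\Phi$ maps $\Ccov^P$ to $\Cpar^P$. Given $\cE\in\Cpar^P$, we
must find $Y$ with $d_i(\cE)\mid e_i$ for all $i$.

Restrict scalars to $W(k)[1/p]$. If $q=p^a$, replace $\cE$ by the direct sum of
its pull-backs under the $p^j$-th power maps for $0\le j<a$. These operations
preserve the numbers $d_i$ and the constancy of the Newton polygon. So we may
assume $K=W(k)[1/p]$ and $q=p$.

On a smooth variety, a convergent $F$-isocrystal with constant Newton polygon
has a unique slope filtration (\cite{Ka}, \cite[Corollary 4.2]{KeN}). By
\'etale descent, $\cE$ has such a filtration on $(\ol X,Z)^{1/n}$, with
isoclinic graded pieces $\cE_\lambda$. The number $d_i(\cE)$ is the least common
multiple of the $d_i(\cE_\lambda)$. Tensoring $\cE_\lambda$ with a non-zero
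constant object of slope $-\lambda$ gives a unit-root object with the same
numbers $d_i$. By \eqref{unit} and Proposition \ref{image}, there is a tame
covering $Y_\lambda$ whose ramification indices are divisible by these numbers.
Any $Y\in\cG^t_X$ dominating all the $Y_\lambda$ will do.

(2) Let $n$ be prime to $p$. The classes of the $\cO(Z_i)$ in
$H^2(\ol X,\mu_n)$ vanish on some connected finite \'etale covering
$\ol X'\to\ol X$. On $\ol X'$ each $\cO(Z_i)$ is therefore an $n$-th power, and
we can form the cyclic covering of degree $n$ branched exactly along the inverse
image of $Z_i$. The fiber product of these cyclic coverings over $\ol X'$ is a
scheme which is finite \'etale over $(\ol X,Z)^{1/n}$. The Galois closure of a
component gives $Y\in\cG_X^t$ with $e_i=n$ for all $i$. Now apply Proposition
\ref{image}.
\end{proof}

\section{A $p$-divisible group on a unitary moduli stack}

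This section sets up the geometry of the counterexample. If $p$ is odd, let
$\zeta$ be a primitive fourth root of unity and put $n=2$. If $p=2$, let $\zeta$
be a primitive cube root of unity and put $n=3$. In both cases $\zeta^2$ has
order $n$, and $n$ is a prime different from $p$.

\subsection{Unitary abelian schemes}

\begin{lemma}\label{field}
There is a totally real quartic field $E^+$ such that $E=E^+(\zeta)$ is
unramified over $E^+$ at all finite places, $p$ is inert in $E^+$, and the prime
above $p$ splits in $E$.
\end{lemma}

\begin{proof}
Choose a prime $\ell>3$ with $\ell\equiv3\pmod4$ such that $p$ is inert in the
real quadratic subfield $E_0$ of $\Q(\zeta,\sqrt{-\ell})$. For odd $p$ any such
$\ell$ which is a non-residue modulo $p$ works, and for $p=2$ we take $\ell=7$.
The discriminants of $\Q(\zeta)$ and $\Q(\sqrt{-\ell})$ are coprime, so
$E_0(\zeta)/E_0$ is unramified at all finite places. By weak approximation,
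$E_0$ has a totally real quadratic extension $E^+$ in which $p$ stays inert. The
residue field $\mathbb F_{p^4}$ contains a root of unity of the same order as
$\zeta$, which gives the splitting.
\end{proof}

Let $O$ be the ring of integers of $E$ and write $pO=\fp\ol\fp$. Let
$\tau_i:O\to k$ $(i\in\Z/4)$ be the homomorphisms with kernel $\fp$, numbered so
that $\tau_{i+1}=\tau_i^p$. Let $\ol\tau_i$ be their conjugates.

A \emph{unitary abelian scheme of rank $m$ and type $(a_1,a_2,a_3,a_4)$} over a
$k$-scheme is a principally polarized abelian scheme of dimension $4m$ with an
action of $O$, subject to two conditions. The Rosati involution induces complex
conjugation on $O$, and the $\tau_i$- and $\ol\tau_i$-eigenbundles of the Lie
algebra have ranks $a_i$ and $m-a_i$. We fix embeddings of $\ol\Q$ into
$\mathbb C$ and into an algebraic closure of $W(k)[1/p]$, and use the same terms
over $\mathbb C$.

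\begin{lemma}\label{cm}
There is $\epsilon\in\{0,1\}$ such that every $(a_i)\in\{0,1\}^4$ with
$\sum a_i\equiv\epsilon\pmod 2$ is the type of a unitary abelian variety of rank
one, both over $\mathbb C$ and over $k$.
\end{lemma}

\begin{proof}
Let $\mathfrak d$ be the different of $E$. Over $\mathbb C$, such a variety is
given by a fractional ideal $\mathfrak a$ and a purely imaginary $\eta\in E$ with
$\eta\mathfrak a\ol{\mathfrak a}\mathfrak d=O$. The signs of $\eta$ at the four
infinite places determine the type.

Fix a purely imaginary $\eta_0\neq0$. Since $E/E^+$ is unramified at finite
places, $\eta_0\mathfrak d$ comes from an ideal $\mathfrak b$ of $E^+$. We need
$u\in E^{+\times}$ with prescribed signs such that $u\mathfrak b$ is a norm. It
exists if an id\`ele with ideal $\mathfrak b$ and the prescribed signs lies in the
product of $E^{+\times}$ and the id\`elic norms from $E$. By class field theory
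this subgroup has index $2$, and changing one sign changes the coset. This proves
the complex case. Abelian varieties with complex multiplication have potentially
good reduction, which gives the case of $k$.
\end{proof}

Put $\hO=O\otimes\widehat\Z^p$, $R=O_{E^+}\otimes\widehat\Z^p$ and
$\A=R\otimes\Q$. Fix an isomorphism $\widehat\Z^p(1)\cong\widehat\Z^p$ and a
generator of the different of $E^+$ in $R$. For a unitary abelian variety $A$, the
Weil pairing then corresponds to a perfect skew-hermitian $\hO$-valued form
$\langle\ ,\ \rangle$ on $T^pA$, linear in the first variable.

Since $E/E^+$ is unramified at finite places, perfect skew-hermitian
$\hO$-modules of the same rank are isomorphic \cite{Ja}. In rank two there is a
\emph{hyperbolic basis} $x,y$, that is,
\[
\langle x,x\rangle=\langle y,y\rangle=0,\qquad
\langle x,y\rangle=-\langle y,x\rangle=1,
\]
and $x$ may be any generator of an isotropic direct summand of rank one. In such
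a basis the special unitary group is $SL_2(R)$.

\subsection{The moduli stack}

Let $\cM$ be the stack over $k$ of unitary abelian schemes of rank $4$ and type
\[
(2,2,3,1+2\epsilon)=(1,0,1,\epsilon)+(0,1,1,\epsilon)
+(1,0,1,\epsilon)+(0,1,0,1-\epsilon).
\]
Lemma \ref{cm} gives a complex abelian variety of this type, and hence a
self-dual PEL lattice for which $p$ is a good prime. The stack $\cM$ is the
special fiber of the associated moduli problem of level one in \cite{Lan}. The
condition on Tate modules in that moduli problem is automatic by the preceding
paragraph.

Let $T$ be the torus with character group $O$. For a unitary abelian scheme $B$ of
rank $2$ and type $(1,1,2,2\epsilon)$, let $C(B)$ be the abelian scheme which
classifies $O$-linear extensions of $B$ by $T$. Fix a compatible family of smooth
admissible cone decompositions. At the cusp with torus $T$, it decomposes the cone
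of positive definite symmetric forms $b$ on $O\otimes\mathbb R$ such that
$b(\alpha x,y)=b(x,\ol\alpha y)$. Fix an open cone $\kappa$ of maximal dimension in
this decomposition. We need the following parts of
\cite[Theorem 6.4.1.1 (1), (2), (5), (6)]{Lan}.
\begin{enumerate}
\item[(L1)] There is a smooth proper Deligne--Mumford stack $\ol\cM$ containing
$\cM$ as a dense open substack. The universal abelian scheme extends to a
semi-abelian scheme $\cA$ over $\ol\cM$ with an action of $O$. By the description
of the strata, the automorphism group of each geometric point acts faithfully on
the fiber of $\cA$.
\item[(L2)] The stratum attached to $\kappa$ is the quotient of the stack of pairs
$(B,c)$, with $c$ a section of $C(B)$, by the roots of unity of $E$ acting on $T$.
On it, $\cA$ is the tautological extension. So there is a morphism
$C(B)\to\ol\cM$, functorial in $B$.
\item[(L3)] Let $S$ be a noetherian normal integral $k$-scheme and
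$S_0\subsetneq S$ a reduced closed subscheme. Let $G$ be a semi-abelian scheme over
$S$ which is an object of $\cM$ over $S\setminus S_0$ and an extension $(B,c)$ over
$S_0$. Suppose that the monodromy pairing lies in $\kappa$ for every complete trait
which maps dominantly to $S$ and is centered on $S_0$. Then $G$ is induced by a
morphism $S\to\ol\cM$ whose restriction to $S_0$ is the morphism given by $(B,c)$.
\end{enumerate}

The ring $O\otimes\Z_p=O_\fp\times O_{\ol\fp}$ acts on the formal group of $\cA$.
Let $\cH$ be the factor belonging to $\fp$.

\begin{proposition}\label{pdiv}
The locus $\cX\subseteq\ol\cM$ on which $\cH$ has height $12$ is open and contains
the boundary. On $\cX$, the formal group $\cH$ is a $p$-divisible group.
\end{proposition}

\begin{proof}
Let $A$ be a unitary abelian variety of type $(a_i)$. The Dieudonn\'e module of the
connected part of $A[\fp^\infty]$ is a sum of four eigenspaces of equal rank, and
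the $i$-th one has a quotient vector space of dimension $a_i$. So this connected
part has height at least $4\max a_i$. In particular $\cH$ has height at least $12$
on $\cM$.

At a boundary point, the character group of the toric part has rank one over $O$,
because the $\ol\tau_3$-eigenspace of $\Lie\cA$ is a line. The abelian part
therefore has rank $2$ and type $(1,1,2,2\epsilon)$. The torus contributes $4$ and
the abelian part contributes $8$ to the height of $\cH$, which is thus $12$.

The height $h$ is at most $16$ everywhere. For $M\ge p^{16j}$, the kernel of $p^j$
on the $M$-th infinitesimal neighborhood of the origin of $\cH$ is finite over
$\ol\cM$, with fibers of length $p^{jh}$. Hence $h$ is upper semicontinuous and
$\cX$ is open. As $\cX$ is reduced, these finite schemes are locally free of rank
$p^{12j}$ over $\cX$, and so they are independent of $M$. Thus $\cH[p^j]$ is finite
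locally free of rank $p^{12j}$ for all $j$.
\end{proof}

\subsection{A tree of projective lines}

Let $B_1$ be a unitary abelian variety over $k$ of rank one and type
$(1,0,1,\epsilon)$. Put $B_*=B_1\times B_1$, $V_0=V^pB_*$ and $\Lambda_*=T^pB_*$,
and fix a hyperbolic basis of $\Lambda_*$. The group
\[
\sG=\{h\in SL_2(E)\mid {}^t\ol h\,h=1\}
\]
acts on $B_*$ by $O$-linear quasi-isogenies which preserve the polarization. It is
the norm one group of the quaternion algebra $E\oplus Ej$ over $E^+$, where $j^2=-1$
and $j\alpha=\ol\alpha j$. This algebra splits at every finite place, since $-1$ is
a local norm there. Consequently:
\begin{enumerate}
\item[(G1)] $\sG$ is dense in $SU(V_0)=SL_2(\A)$. This is strong approximation
\cite[Theorem 7.12]{PR}, which applies because the algebra splits at $p$.
\item[(G2)] $\sG$ has no non-trivial finite quotient. Indeed, by Margulis \cite{Ma},
the norm one group of a quaternion algebra over a number field which splits at all
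finite places has no proper non-central normal subgroup.
\end{enumerate}

Let $\mathbf N=\bigoplus_{i\in\Z/4}\mathbf N_i$ be the rational contravariant
Dieudonn\'e module of $B_*[\fp^\infty]$. The operator $\phi=p^{-2-\epsilon}F^4$ on
$\mathbf N_0$ has slope $0$. Its fixed vectors form a plane $U$ over $E_\fp$, on
which $\sG$ acts with determinant one.

Let $S$ be a perfect $k$-algebra, and let
\begin{equation}\label{chain}
P_0\subset P_1\subset P_2:=p^{-1}\phi^{-1}P_0
\end{equation}
be projective $W(S)$-lattices in $\mathbf N_0\otimes W(S)$ such that $P_1/P_0$ and
$P_2/P_1$ are invertible $S$-modules. Put $P_3=p^{-1}P_2$ and
$P_4=p^{-\epsilon}P_3=F^{-4}P_0$. Then $M=\bigoplus_{i=1}^4F^iP_i$ satisfies
$pM\subseteq FM\subseteq M$, and the eigenspaces of $M/FM$ have ranks
$(1,1,2,2\epsilon)$. Over a perfect ring, Dieudonn\'e modules classify
$p$-divisible groups (Gabber; see \cite[Theorem D]{Lau}). So $M$ defines a
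$p$-divisible group over $S$ with a quasi-isogeny to $B_*[\fp^\infty]$.

Fix an $O_\fp$-lattice in $U$. Call a lattice \emph{even} if it has the same volume
as this one, and \emph{odd} if it contains an even lattice with colength one. These
lattices and their inclusions form the Bruhat--Tits tree of $SL(U)$. Each vertex $U'$
gives a family of chains \eqref{chain} over the perfection of a projective line:
\begin{itemize}
\item if $U'$ is even, take $P_0=U'\otimes W(S)$ and any $P_1\supset P_0$ of colength one;
\item if $U'$ is odd, take $P_1=U'\otimes W(S)$ and any $P_0\subset P_1$ of colength one.
\end{itemize}
Each edge gives a $k$-point common to two of these lines. Let $\cT$ be the resulting
diagram of lines and points; the group $\sG$ acts on it. For a $k$-scheme $S$, an
object over $\cT\times S$ will mean an object over the product of each line with $S$,
together with identifications along the edges.

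Let $\Lambda\subset V_0$ be a self-dual $\hO$-lattice. There is a unique abelian
scheme $B_\Lambda$ over $\cT$ with a quasi-isogeny to $B_*$ such that
$T^pB_\Lambda=\Lambda$, the group $B_\Lambda[\fp^\infty]$ is the one just constructed,
and $B_\Lambda[\ol\fp^\infty]$ is its dual under the polarization of $B_*$. It is
unitary of rank $2$ and type $(1,1,2,2\epsilon)$. Each $h\in\sG$ induces an isomorphism
\begin{equation}\label{hecke}
B_\Lambda\isom h^*B_{h\Lambda},
\end{equation}
compatibly with products in $\sG$. We write $\Gamma_\Lambda\subset\sG$ for the
stabilizer of $\Lambda$ and put $\Gamma=\Gamma_{\Lambda_*}$.

\section{Finite \'etale coverings of the moduli stack}

In this section $\cY\to\cX$ is a finite \'etale covering of constant degree, and
$N=(\deg\cY)!$. We attach a finite $\Gamma$-set to $\cY$ and show that $\Gamma$ acts on
it through an abelian group.

\subsection{Monodromy along the tree}

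Let $\Delta$ be a subgroup of $\sG$, let $S$ be a connected $k$-scheme, and let
$\varphi:\cT\times S\to\cX$ be a $\Delta$-invariant morphism. This means that
isomorphisms $\varphi\cong\varphi\circ\gamma$ satisfying the cocycle condition are given
for $\gamma\in\Delta$. Pull-back is an equivalence between the finite \'etale coverings
of $S$ and those of $\mathbb P^1_S$. The same holds for the perfection of $\mathbb P^1$,
and hence for $\cT$, which is a tree. So $\varphi^*\cY$ comes from a finite \'etale
covering of $S$ on which $\Delta$ acts over $S$.

The geometric fibers of this covering are isomorphic finite $\Delta$-sets. We call any of
them the \emph{monodromy} of $\varphi$. By construction, the monodromy does not change
when $\varphi$ is restricted to a geometric point of $S$.

By (L2), the split extension $B_\Lambda\times T$ defines a $\Gamma_\Lambda$-invariant
morphism $\cT\to\cX$. Let $Y_\Lambda$ be its monodromy. By \eqref{hecke}, each $h\in\sG$
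gives a bijection
\begin{equation}\label{transport}
Y_\Lambda\isom Y_{h\Lambda}\quad\text{carrying the action of $\gamma$ to that of
$h\gamma h^{-1}$.}
\end{equation}

Fix an $\hO$-generator $e$ of $T^pT$. For $v\in V_0$, consider the extension of
$B_\Lambda$ by $T$ which is prime-to-$p$ isogenous to $B_\Lambda\times T$ and has Tate module
\begin{equation}\label{ext}
\{z-\langle z,v\rangle e\mid z\in\Lambda\}+\hO e .
\end{equation}
Let $c_v$ be its class. The map $v\mapsto c_v$ is a $\Gamma_\Lambda$-equivariant
homomorphism from $V_0/\Lambda$ to the group of sections of $C(B_\Lambda)$.

\begin{lemma}\label{torsion}
Let $\Delta\subseteq\Gamma_\Lambda$ satisfy $(\gamma-1)v\in N\Lambda$ for all
$\gamma\in\Delta$. Then the $\Delta$-invariant morphism $\cT\to\cX$ given by
$(B_\Lambda,c_v)$ has monodromy $Y_\Lambda$.
\end{lemma}

\begin{proof}
Pull $\cY$ back along $C(B_\Lambda)\xrightarrow{N}C(B_\Lambda)\to\cX$. Multiplication by
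$N$ on an abelian variety induces the $N$-th power map on its fundamental group. So the
pull-back is trivial on every geometric fiber over $\cT$. By the homotopy exact sequence
it comes from $\cT$, and hence it is a trivial covering. Therefore all $\Delta$-invariant
sections of the source have the same monodromy. Apply this to the sections $0$ and
$c_{v/N}$, which map to $0$ and $c_v$.
\end{proof}

\subsection{Moving between cusps}

Choose an integer-valued form $b\in\kappa$. Let $J$ be the abelian variety over $k((t))$
obtained by Mumford's construction \cite[Chapter III]{FC} as the quotient of $T$ by the
periods $t^{b(x,\cdot)}$, $x\in O$. It is ordinary, and unitary of rank $2$ and type
$(1,1,1,1)$. Its monodromy pairing is $b$. Let $\Omega$ be an algebraic closure of
$k((t))$, and put $V_J=V^pJ_\Omega$ and $\Lambda_J=T^pJ_\Omega$. Complete
$e\in T^pT\subset\Lambda_J$ to a hyperbolic basis $e,f$ of $\Lambda_J$.

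For a self-dual lattice $L\subset V_0\oplus V_J$, let $A_L$ be the abelian scheme over
$\cT\times\Spec\Omega$ which is prime-to-$p$ isogenous to $B_{\Lambda_*}\times J$ and has
Tate module $L$. It is an object of $\cM$. The connected part of $A_L[\fp^\infty]$ has
height $8+4$, so $A_L$ defines a morphism to $\cX$. This morphism is invariant under the
stabilizer $\Gamma_L$ of $L$ in $\sG$, where $\sG$ acts trivially on $V_J$. Let $Y(L)$ be
its monodromy.

\begin{lemma}\label{slide}
For $g\in SU(V_J)$, the $\Gamma_L$-sets $Y(L)$ and $Y(gL)$ are isomorphic.
\end{lemma}

\begin{proof}
For $M\ge3$ prime to $p$, let $\mathcal N_M$ be the smooth moduli scheme over $k$ of
unitary abelian schemes $A$ of rank $2$ and type $(1,1,1,1)$ with an isometry
$\Lambda_J/M\Lambda_J\cong A[M]$. The group $SU(V_J)$ acts on the tower
$(\mathcal N_M)_M$, and it acts trivially on the connected components. In characteristic
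zero this follows from strong approximation for the special unitary group, which is simply
connected and non-compact at infinity \cite[\S2]{De}. It carries over to $k$ because the
geometric fibers of the integral model have the same connected components
\cite[Corollary 6.4.1.2]{Lan}.

So the $\Omega$-point defined by $J$ and its translate by $g$ lie in one component of
$\mathcal N_M$. Let $S$ be the ordinary locus of this component. It is open in an
irreducible scheme, hence connected, and it contains both points. If $M$ is sufficiently
divisible, the level structure allows us to define $A_L$ with the universal abelian scheme
over $S$ in place of $J$. This gives a $\Gamma_L$-invariant morphism $\cT\times S\to\cX$.
Its restrictions to the two points are given by $A_L$ and $A_{gL}$.
\end{proof}

For $v\in V_0$ with $\langle v,v\rangle=0$, define an isometry $u_v$ of $V_0\oplus V_J$ by
\[
u_v(e)=e,\qquad u_v(f)=f+v,\qquad u_v(z)=z-\langle z,v\rangle e\quad(z\in V_0).
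\]

\begin{lemma}\label{cusp}
Let $L=u_v(\Lambda\oplus\Lambda_J)$. Let $\Delta\subseteq\Gamma_\Lambda\cap\Gamma_L$
satisfy $(\gamma-1)v\in N\Lambda$ for all $\gamma\in\Delta$. Then $Y(L)\cong Y_\Lambda$ as
$\Delta$-sets.
\end{lemma}

\begin{proof}
We can write $A_L$ as the quotient of $B_\Lambda\times J$ by a finite subgroup killed by an
integer $M$ prime to $p$. This subgroup is defined over a finite extension $k((t'))$ of
$k((t))$. Put $S=\Spec k[[t']]$, and let $\mathcal J$ be the semi-abelian model of $J$ over $S$.

On each line of $\cT$, the data descend from the perfection to an actual projective line
$\mathbb P$. The group $(B_\Lambda\times\mathcal J)[M]$ is \'etale over the regular scheme
$\mathbb P\times S$, so the closure of our subgroup in it is open and closed. The quotient by
this closure is a semi-abelian scheme $G$ which extends $A_L$ \cite[Lemma 3.4.3.1]{Lan}.

The special fiber of $G$ is prime-to-$p$ isogenous to $B_\Lambda\times T$. Its Tate module is
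$L\cap e^\perp=u_v(\Lambda\oplus\hO e)$, which is \eqref{ext}. Hence the special fiber is the
extension $(B_\Lambda,c_v)$. The quasi-isogeny from $B_\Lambda\times\mathcal J$ to $G$ respects
the polarizations and is an isomorphism on the toric parts. So the monodromy pairing of $G$ at
a discrete valuation $\nu$ centered on the special fiber is $\nu(t)b\in\kappa$.

By (L3), $G$ defines a morphism $\mathbb P\times S\to\cX$ whose special fiber is given by
$(B_\Lambda,c_v)$. The identifications along the edges and the $\Delta$-invariance extend over
$S$, because the sources are normal and $\cX$ has finite diagonal. On the special fiber they
agree with those of $(B_\Lambda,c_v)$: by (L1) this can be checked on semi-abelian schemes, and
hence on Tate modules. We have thus obtained a $\Delta$-invariant morphism $\cT\times S\to\cX$.
Comparing its two geometric fibers and using Lemma \ref{torsion} gives the result.
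\end{proof}

\begin{proposition}\label{key}
Let $x,y$ be a hyperbolic basis of a self-dual lattice $\Lambda\subset V_0$. Let $m$ be a positive
multiple of $N$, and let $\Lambda'$ be the lattice with basis $x/m,\,my$. In the basis $x,y$, put
\[
\Delta=\Bigl\{\gamma\in\Gamma_\Lambda\Bigm|\gamma\equiv
\begin{pmatrix}1&*\\0&1\end{pmatrix}\bmod m^4\Bigr\}.
\]
Then $\Delta$ preserves $\Lambda'$ and acts trivially on $\Lambda'/m^2\Lambda'$. Moreover,
$Y_\Lambda\cong Y_{\Lambda'}$ as $\Delta$-sets.
\end{proposition}

\begin{proof}
For $\gamma\in\Delta$ we have
\begin{equation}\label{est}
(\gamma-1)(x/m)\in m^3\Lambda\subseteq m^2\Lambda',\qquad
(\gamma-1)y\in\hO x+m^4\Lambda\subseteq m\Lambda'.
\end{equation}
This proves the first assertion.

The lattice $L=u_y(\Lambda'\oplus\Lambda_J)$ has the basis
\[
(x-e)/m,\quad my,\quad e,\quad f+y .
\]
It contains $\hO x+m\Lambda$, and its projection to $V_0$ is spanned by $x/m$ and $y$. So
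\eqref{est} shows that $\Delta$ preserves $L$. Define $g\in SU(V_J)$ by $ge=-mf$ and $gf=e/m$.
Then $gL$ has the basis
\[
f+x/m,\quad my,\quad mf,\quad y+e/m .
\]
Since $x=m(f+x/m)-mf$ and $e=m(y+e/m)-my$, it also has the basis
\[
x,\quad y+e/m,\quad e,\quad f+x/m .
\]
In other words, $gL=u_{x/m}(\Lambda\oplus\Lambda_J)$. By \eqref{est}, Lemma \ref{cusp} applies both
to $(\Lambda',y)$ and to $(\Lambda,x/m)$. Together with Lemma \ref{slide}, it gives isomorphisms of
$\Delta$-sets
\[
Y_{\Lambda'}\cong Y(L)\cong Y(gL)\cong Y_\Lambda.\qedhere
\]
\end{proof}

\subsection{The monodromy is abelian}

A \emph{congruence subgroup} is the intersection of $\sG$ with a compact open subgroup of $SL_2(\A)$.
Let $\Gamma(m)$ be the kernel of $\Gamma\to SL_2(R/mR)$, and let $\rho$ denote the action of $\Gamma$
on $Y_{\Lambda_*}$.

\begin{theorem}\label{abelian}
The group $\rho(\Gamma)$ is abelian.
\end{theorem}

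\begin{proof}
As $\rho(\Gamma)$ is finite, all sufficiently small congruence subgroups have the same image $Q$ under
$\rho$. We show that $Q$ is central in $\rho(\Gamma)$, and then that $Q=\rho(\Gamma)$.

Write $\Lambda\sim\Lambda'$ if $Y_\Lambda$ and $Y_{\Lambda'}$ are isomorphic over some congruence
subgroup. This is an equivalence relation. The elements $g'\in SL_2(\A)$ such that
$g\Lambda_*\sim gg'\Lambda_*$ for all $g\in SL_2(\A)$ form a subgroup. It contains $SL_2(R)$, and by
Proposition \ref{key} it contains $\diag(1/m,m)$ whenever $N\mid m$. Hence it contains all upper and
lower unitriangular matrices over $\A$. These generate $SL_2(\A)$ together with $SL_2(R)$. In particular,
$h\Lambda_*\sim\Lambda_*$ for all $h\in\sG$.

By \eqref{transport}, it follows that for each $h\in\sG$ there is a permutation $s_h$ of $Y_{\Lambda_*}$
such that
\[
\rho(h\gamma h^{-1})=s_h\,\rho(\gamma)\,s_h^{-1}
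\]
for all $\gamma$ in a sufficiently small congruence subgroup. So
$\rho(\gamma)\mapsto\rho(h\gamma h^{-1})$, for such $\gamma$, is a well-defined automorphism of $Q$. We
obtain a homomorphism $\sG\to\Aut(Q)$, which is trivial by (G2). For $h\in\Gamma$ the automorphism is
conjugation by $\rho(h)$. Hence $Q$ is central in $\rho(\Gamma)$.

Next choose a multiple $m$ of $N$ with $\rho(\Gamma(m^2))=Q$. Let $\Lambda'$ and $\Delta$ be as in
Proposition \ref{key} for $\Lambda=\Lambda_*$. By (G1), $\Lambda'=h\Lambda_*$ for some $h\in\sG$. Then
$h^{-1}\Delta h\subseteq\Gamma(m^2)$, so by \eqref{transport} the group $\Delta$ acts on $Y_{\Lambda'}$
through a group of order at most $|Q|$. Proposition \ref{key} now gives $|\rho(\Delta)|\le|Q|$. Since
$\Delta$ is a congruence subgroup, this forces $\rho(\Delta)=Q$.

Thus the normal subgroup $\rho^{-1}(Q)$ of $\Gamma$ contains $\Delta$, which contains $\Gamma(m^4)$. By
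(G1), $\Gamma/\Gamma(m^4)=SL_2(R/m^4R)$, and the image of $\Delta$ is the group of upper unitriangular
matrices. Over a finite ring, these generate $SL_2$ as a normal subgroup. Therefore $\rho(\Gamma)=Q$.
\end{proof}

\begin{corollary}\label{point}
There are a point $x_0\in\cX(k)$ and an automorphism $g_0$ of $x_0$ of order $n$ which acts
non-trivially on $\Lie\cH_{x_0}$, but trivially on the fiber at $x_0$ of every finite \'etale covering
of $\cX$.
\end{corollary}

\begin{proof}
The elements $\delta=\diag(\zeta,\zeta^{-1})$ and
$w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ of $\sG\subset SL_2(E)$ are automorphisms of
$B_*$, so they lie in $\Gamma$. Their commutator $g_0=\delta w\delta^{-1}w^{-1}=\delta^2$ has order $n$.
It acts diagonally on $U$ by units, so it fixes an edge of the tree and hence a point $z\in\cT(k)$. Let
$x_0$ be the point given by $B_{\Lambda_*,z}\times T$.

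Since $(g_0-1)(g_0^{-1}-1)$ equals $4$ for odd $p$ and $3$ for $p=2$, the operator $g_0-1$ is invertible on
$\Lie B_{\Lambda_*,z}$. So $g_0$ acts non-trivially on $\Lie\cH_{x_0}$.

A finite \'etale covering can be altered on the components of $\cX$ not containing $x_0$ so that it has
constant degree. Then $g_0$ acts on its fiber at $x_0$ by $\rho(g_0)$, which is trivial by Theorem
\ref{abelian}.
\end{proof}

\section{The counterexample}

It remains to turn the automorphism $g_0$ into the inertia along a divisor. The blow-ups used below are an
elementary case of destackification \cite{Bg}.

\begin{proposition}\label{root}
Let $k$ be algebraically closed. There are a connected smooth quasi-projective variety $\ol X$, a smooth
irreducible divisor $Z\subset\ol X$ and a morphism $(\ol X,Z)^{1/n}\to\cX$ with the following properties.
\begin{enumerate}
\item The stabilizer of every point above $Z$ acts non-trivially on $\cH$.
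\item Every finite \'etale covering of $X=\ol X\setminus Z$ extends to a finite \'etale covering of $\ol X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replace $\cX$ by the connected component of $x_0$. Let $\mathcal I$ be the ideal of the zero section of $\cA$,
and let $\mathcal F_j=\cO_\cA/\mathcal I^j$, a vector bundle on $\cX$. By (L1) and noetherianity of the inertia
stack, all automorphism groups act faithfully on the fibers of $\mathcal F_j$ when $j$ is large.

The finite group $\Aut(x_0)$ acts faithfully on the local ring of $\cA_{x_0}$ at the origin, which is a domain. By
Galois theory, some element of its fraction field has stabilizer exactly $\langle g_0\rangle$. Multiplying by the
norm of a denominator, we may take this element in the local ring. So for large $j$ the fiber of $\mathcal F_j$ at
$x_0$ contains a vector with stabilizer exactly $\langle g_0\rangle$.

For such $j$, let $\cV\to\cX$ be the total space of $\mathcal F_j\oplus\mathcal F_j$. The closed locus
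$\cV^{\rm st}$ of points with non-trivial stabilizer has codimension at least $2$. It contains a point $v_0$ above
$x_0$ with stabilizer $\langle g_0\rangle$. Near $v_0$, and \'etale locally on its coarse space, $\cV$ is the
quotient of a smooth scheme by $\langle g_0\rangle$. As $n$ is a prime different from $p$, the point $v_0$ has a
smooth connected open neighborhood $\mathcal S$ in $\cV^{\rm st}$ along which all stabilizers have order $n$. We
claim:
\begin{quote}
$(*)$ The stabilizers along $\mathcal S$ act non-trivially on $\Lie\cH$, and trivially on every finite \'etale
covering of $\cV$.
\end{quote}
Both conditions are open and closed on $\mathcal S$, so it is enough to check them at $v_0$. The line joining
$v_0$ to the origin is fixed by $g_0$. We may therefore check them for $g_0$ at the origin, where they follow from
Corollary \ref{point}.

Remove $\cV^{\rm st}\setminus\mathcal S$ from $\cV$ and blow up $\mathcal S$. If $n=2$, a generator of the
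stabilizer acts on the normal bundle of $\mathcal S$ by a scalar. Suppose $n=3$. Locally the normal bundle is a sum
$N_1\oplus N_2$ of eigenbundles of weights $1$ and $2$, and the new fixed locus is
$\mathbb P(N_1)\sqcup\mathbb P(N_2)$. Along $\mathbb P(N_a)$ the normal weights are $a$ and $-2a\equiv a\pmod3$, so
the action is now scalar. In this case we blow up the new fixed locus as well.

In both cases we get a smooth separated stack $\cW\to\cV$ whose stabilizers are trivial outside a smooth divisor.
Along that divisor they have order $n$ and act by pseudo-reflections. Thus $\cW$ is the stack of $n$-th roots of a
smooth divisor in its coarse space, and the coarse space is smooth. By Chow's lemma and normality, the coarse space
has a quasi-projective open subscheme whose complement has codimension at least $2$. Remove from it all but one
component of the divisor. Call the result $\ol X$ and the remaining component $Z$. Property (1) follows from $(*)$.

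The variety $X$ and the stack $\cV$ share a dense open subset whose complement in $\cV$ has codimension at least $2$.
Let $Y\to X$ be finite \'etale. By Zariski--Nagata purity, its restriction to this subset extends to a finite \'etale
covering of $\cV$. The pull-back of that covering to $(\ol X,Z)^{1/n}$ extends $Y$, because $X$ is normal. By $(*)$
the stabilizers act trivially on it, so it descends to a finite \'etale covering of $\ol X$.
\end{proof}

We now return to arbitrary $k$, $K$, $q$ and $\sigma$. Recall that $n=2$ for odd $p$ and $n=3$ for $p=2$.

\begin{theorem}\label{main}
\begin{enumerate}
\item There are a connected smooth quasi-projective $k$-variety $\ol X$, a smooth irreducible divisor $Z$ and an
object $\cE\in\Cpar$ of rank $12$ such that $\pi_1(X)\to\pi_1(\ol X)$ is an isomorphism, while the exponents of $\cE$
along $Z$ generate $\frac1n\Z/\Z$.
\item There are such data with $\ol X$ quasi-affine, if $\pi_1(X)$ is replaced by $\pi_1^t(X)$.
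\end{enumerate}
In both cases $\cE$ is not in the essential image of $\Phi$. In particular, $\Phi$ is not an equivalence.
\end{theorem}

\begin{proof}
(1) Apply Proposition \ref{root} over an algebraic closure of $k$. The pair $(\ol X,Z)$ and the pull-back of $\cA$,
with its action of $O$, descend to a finite extension of $k$. We regard them as objects over $k$. Property (2) of that
proposition can be checked over the algebraic closure, so $\pi_1(X)\cong\pi_1(\ol X)$.

The $\fp$-part of the formal group is a $p$-divisible group of height $12$ on $(\ol X,Z)^{1/n}$. On each smooth scheme
\'etale over this stack, its Dieudonn\'e crystal \cite{BBM} defines a convergent $F$-isocrystal \cite[2.4.2]{Be},
compatibly with pull-back. Extend scalars to $K$ and iterate the Frobenius to get the $q$-th power. By
\cite[Proposition 2.2]{Sh} we obtain $\cE\in\FIsoc((\ol X,Z)^{1/n})$. The rational Dieudonn\'e module is a faithful
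functor, so the stabilizers above $Z$ act non-trivially on the fibers of $\cE$. As $n$ is prime, $d_1(\cE)=n$.

(2) Take the data of (1) and a very ample line bundle $\mathcal L$ on $\ol X$. Let $W$ be the total space of
$\mathcal L^{-1}\oplus\mathcal L^{-1}$, and let $\ol X'\subset W$ be the complement of the zero section. This is the
punctured cone over the Segre embedding of $\ol X\times\mathbb P^1$, so it is quasi-affine. Let $Z'$ and $\cE'$ be the
pull-backs of $Z$ and $\cE$. Then $d_1(\cE')=n$.

Consider a tame Galois covering of $\ol X'\setminus Z'$ with ramification index $m$. The zero section has codimension
$2$. By purity and Abhyankar's lemma, the covering extends to a finite \'etale covering of $(W,W|_Z)^{1/m}$. By (1), its
restriction to the zero section $(\ol X,Z)^{1/m}$ comes from $\ol X$. So $\mu_m$ acts trivially on its fibers above the
points of $Z$, and hence above all points of the connected divisor $W|_Z$. Therefore $m=1$, which proves
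$\pi_1^t(\ol X'\setminus Z')\cong\pi_1(\ol X')$.

In both cases every tame covering has ramification index $1$. The last assertion follows from Proposition \ref{image}.
\end{proof}

\begin{corollary}\label{ss}
Regard the object $\cE$ of Theorem {\rm\ref{main}(1)} as an object of $\FIsoc^\dagger(X,\ol X)$. Let $\ol X_1\to\ol X$ be an
alteration with $\ol X_1$ smooth which is finite \'etale over $X$. Then the pull-back of $\cE$ does not have unipotent
monodromy along the inverse image of $Z$.
\end{corollary}

\begin{proof}
The normalization of $\ol X$ in the function field of $\ol X_1$ is \'etale over $\ol X$. The map from $\ol X_1$ to this
normalization is proper and birational, so it is an isomorphism over the generic points of the inverse image of $Z$. At
these points the exponents of $\cE$ are unchanged, and one of them is not an integer.
\end{proof}

\end{document}
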